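# A short proof of Anderson delocalization on the hyperbolic square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker and Oltman proved that the weakly disordered Anderson model on $\mathbb Z^d\,\square\,\mathcal G_{4,5}$ has purely absolutely continuous spectrum on a deterministic subset of the free spectrum of positive measure. We give a short proof, valid in a larger range of disorder. We tune one site to resonance and apply Chebyshev's inequality, instead of counting distant resonances. A reflection argument shows that the free spectrum of $\mathcal G_{4,5}$ contains $[-4,4]$, which removes the need for operator $K$-theory and capacity estimates.

## 1. Introduction

Let $\mathcal G_{4,5}$ be the graph of the regular tiling of the hyperbolic plane by squares, five at each vertex. For $d\ge0$, let $A=A_d$ be the adjacency operator of the Cartesian product $\mathbb Z^d\,\square\,\mathcal G_{4,5}$. Let
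$$H=A+\operatorname{diag}(v_x),\qquad v_x=\lambda\omega_x,\qquad\lambda>0 .$$
The $\omega_x$ are independent with a common bounded density, supported in $[-1,1]$ and bounded below by a positive constant on $[-b,b]$ for some $0<b\le1$. Let $\mu_x$ be the spectral measure of $H$ at $\delta_x$, and put
$$r=\|A_0\|,\qquad J=\{E\in\mathbb R:\operatorname{dist}(E,\sigma(A))<\lambda b\}.$$

**Theorem 1.** *There is a deterministic Borel set $D\subset J$ such that almost surely, for every vertex $x$,*
$$\frac{d\mu_x^{\rm ac}}{dE}(E)>0\ \text{ for a.e. }E\in D,\qquad\mu_x^{\rm sing}(D)=0,\tag{1}$$
*and such that the following hold.*

*(a) The set $D\cap\sigma(A)$ has positive Lebesgue measure if $d=0$ and $\lambda\le1/6$, or if $d\ge1$ and $\lambda\le3/10$.*

*(b) If $b=1$, then $D$ has positive Lebesgue measure whenever $\lambda<4+2\sqrt2-r$.*

### Previous work

Part (a), with the thresholds $10^{-4}$ for $d=0$ and $1/5$ for $d\ge1$, is the main theorem of Becker and Oltman [BO, Theorem 1.1]. Part (b) is their Theorem 1.2. I know of no other proof of either. They also obtain intervals of absolutely continuous spectrum for truncated Cauchy laws and their perturbations; those further results are not treated here.

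On trees, delocalization is due to Klein [K], and the resonance mechanism behind [BO] is due to Aizenman and Warzel [AW]. Short proofs for trees were given recently in [JLW, JL2], but they rely on the tree recursion. The preprint [O] treats $\mathbb Z^d$, $d\ge3$, with uniform potentials, by a multiscale construction.

### What is new

We keep the overall strategy of [BO]. Jensen's formula and a count of shortest paths bound the Green function from below. At energies where the Green function is real, resonances and the rapid decay property bound it from above. The two bounds are incompatible on a set of positive measure. Lemmas 2 and 6, the growth rates in Lemma 8, and the choice of endpoints in Section 5 are adapted from [BO] and are proved again here. There are three new ingredients.

1. **A one-site Harnack inequality (Lemma 3).** It compares two columns of the resolvent in an arbitrary seminorm. It replaces the estimates for multiaffine polynomials, the fractional and logarithmic moment bounds, the Poincaré inequality, and the cylinder approximation and resampling of [BO].
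2. **One planted resonance (Proposition 7).** Moving one potential to within $t$ of resonance costs a probability of order $t$. It inflates the resolvent column at every $y$ with $|G_{xy}|\gg t$. On the other hand, an atypical fraction of the columns indexed by a set $F$ is large with probability at most about $1/|F|$. So $|G_{xy}|$ is at most about $1/|F|$ for most $y\in F$. This replaces the second-moment count of resonances, the cavity estimates, and the analysis of the density of states.
3. **The inclusion $[-4,4]\subset\sigma(A_0)$ (Lemma 9).** Together with an elementary bound $r\le23/5$, it replaces $K$-theoretic gap labelling, the count of pairs of geodesics, the capacity inequalities, and the exact isoperimetric constant.

### Notation and standard facts

The graph $\mathcal G_{4,5}$ is the Cayley graph, with edges $\{w,ws_i\}$, of the reflection group of a regular right-angled pentagon,
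$$W=\langle s_1,\dots,s_5\mid s_i^2=1,\ s_is_{i+1}=s_{i+1}s_i\ \ (i\bmod5)\rangle .$$
So our vertex set is the group $\Gamma=\mathbb Z^d\times W$, with identity $o$. Left translations are graph automorphisms and act ergodically on the potential. Write $|y|$ for the distance from $o$ to $y$, and $N(y)$ for the number of shortest paths between them. Let $L_g$ be left translation on $\ell^2(\Gamma)$ or $\ell^2(W)$.

Put
$$\beta=\lambda b,\qquad c=r+\lambda,\qquad B=c+2d .$$
The density $\varrho$ of $v_x$ satisfies $\varrho\le\varrho_+<\infty$, and $\varrho\ge\varrho_->0$ on $[-\beta,\beta]$. Since $\sigma(A)=\sigma(A_0)+[-2d,2d]$, we have $\|H\|\le B$ and $J\subset(-B,B)$. Let $\nu$ be the arcsine law $dE/(\pi\sqrt{B^2-E^2})$ on $(-B,B)$.

Write $G=G(z)=(H-z)^{-1}$, a symmetric matrix. For real $E$, the value at $E$ of a function of $z$ means its limit along $z=E+i\eta$, $\eta\downarrow0$. Put $\log^\pm t=\max(\pm\log t,0)$.

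We use four classical facts.

- **(F1)** [S, Chapter 11]. Matrix elements of a self-adjoint resolvent have finite limits at a.e. $E$. The density of $\mu_x^{\rm ac}$ is $\pi^{-1}\operatorname{Im}G_{xx}(E)$, and $\mu_x^{\rm sing}$ is carried by the energies where $\operatorname{Im}G_{xx}(E+i\eta)\to\infty$. With the other potentials fixed, $\int_{\mathbb R}\mu_x(Z)\,dv_x$ is the Lebesgue measure of the Borel set $Z$.
- **(F2)** [Du, Chapter 2]. A function $f$ in the Hardy space $H^{1/2}$ of the disc has nontangential limits a.e. The mean of $\log|f|$ over the unit circle is at least $\log|f(0)|$.
- **(F3)** (Tits; see [Da, Section 3.4]). Two shortest words for the same element of $W$ differ by a sequence of interchanges $s_is_{i+1}\leftrightarrow s_{i+1}s_i$.
- **(F4)** (Rapid decay [J]). Since $W$ is a discrete cocompact group of isometries of the hyperbolic plane, there are $C,q$ such that $\|\sum_{w\in F}L_w\|^2\le Cn^q|F|$ for all $n\ge1$ and all $F\subset\{w\in W:|w|\le n\}$.

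## 2. The Green function

For finite $\Lambda\subset\Gamma$, let $G^\Lambda$ be the resolvent of the restriction of $H$ to $\Gamma\setminus\Lambda$, extended by zero. Block inversion gives
$$G_{\Lambda\Lambda}=(V_\Lambda+M)^{-1},\qquad M=(A-z-AG^\Lambda A)_{\Lambda\Lambda},\tag{2}$$
where $V_\Lambda=\operatorname{diag}(v_x)_{x\in\Lambda}$. The matrix $M$ does not depend on $V_\Lambda$. For $\Lambda=\{x\}$, block inversion gives
$$G_{xx}=\frac1{v_x-\Sigma_x},\qquad G\delta_y=G^{\{x\}}\delta_y+G_{xx}\psi_x(y)\,\psi_x .$$
Here $\Sigma_x$ and $\psi_x=\delta_x-G^{\{x\}}A\delta_x$ do not depend on $v_x$. Thus, if $G'$ is the resolvent after $v_x$ is changed to $v'_x$,
$$G'\delta_y-G\delta_y=(G'_{xx}-G_{xx})\,\psi_x(y)\,\psi_x,\qquad\psi_x=G\delta_x/G_{xx}.\tag{3}$$

**Lemma 2 (lower bound).** *For every potential with values in $[-\lambda,\lambda]$ and every $y$,*
$$\int\log^-|G_{oy}(E)|\,d\nu(E)\le|y|\log(B/2)-\log N(y)+6+\log B .$$

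*Proof.* We have $G_{oy}(z)=\int(t-z)^{-1}d\mu(t)$ for a real measure $\mu$ on $[-B,B]$ of total variation at most $1$. For $|\zeta|<1$ put $z=\frac B2(\zeta+\zeta^{-1})$ and
$$\Phi(\zeta)=\frac B2(\zeta-\zeta^{-1})\,G_{oy}(z)=\int\frac{1-\zeta^2}{1-2\zeta t/B+\zeta^2}\,d\mu(t).$$
For $t=B\cos\alpha$ the kernel equals $\frac12\sum_\pm(e^{\pm i\alpha}+\zeta)/(e^{\pm i\alpha}-\zeta)$, which has positive real part. Hence $\Phi=\Phi_+-\Phi_-$ with $\operatorname{Re}\Phi_\pm\ge0$ and $0\le\Phi_\pm(0)\le1$.

Since $|\Phi_\pm|^{1/2}\le\sqrt2\operatorname{Re}(\Phi_\pm^{1/2})$, the means of $|\Phi|^{1/2}$ over circles about $0$ are at most $2\sqrt2$. So $\Phi\in H^{1/2}$, and the boundary mean of $\log^+|\Phi|\le2|\Phi|^{1/2}$ is less than $6$.

The entry $(H^k)_{oy}$ is $0$ for $k<|y|$ and is $N(y)$ for $k=|y|$. So the Taylor series of $\Phi$ starts with $N(y)(2/B)^{|y|}\zeta^{|y|}$. By (F2) applied to $\zeta^{-|y|}\Phi$, the boundary mean of $\log^-|\Phi|$ is at most $|y|\log(B/2)-\log N(y)+6$.

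Finally, $|\Phi(e^{i\alpha})|\le B\,|G_{oy}(B\cos\alpha)|$ for a.e. $\alpha$, and $B\cos\alpha$ has law $\nu$ when $\alpha$ is uniform. ∎

Call $E\in J$ **regular** if, almost surely, all entries of $G$ and of every $G^\Lambda$ have finite limits at $E$, and $G_{xy}(E)\ne0$ for all $x,y$. By (F1), Lemma 2, translation invariance and Fubini's theorem, the regular energies form a Borel set of full measure in $J$.

For nonnegative random variables, write $X_n\lesssim Y_n$ if
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P(X_n>KY_n)=0 .$$
This relation is transitive and is preserved by products.

**Lemma 3 (Harnack inequality).** *Let $E$ be regular, let $0<\eta_n\to0$, and put $G=G(E+i\eta_n)$. Let $p_n$ be seminorms on $\ell^2(\Gamma)$, either deterministic or independent of the potential. Then for any two fixed vertices $x,u$,*
$$p_n(G\delta_x)\lesssim p_n(G\delta_u).$$

*Proof.* Fix $p=p_n$ and all potentials except $v_x$. Suppose that $p(G\delta_x)>Kp(G\delta_u)$ holds at two values $v_x,v'_x\in[-\lambda,\lambda]$. Then $p(\psi_x)>0$, and (3) gives
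$$|G'_{xx}-G_{xx}|\,|\psi_x(u)|\,p(\psi_x)\le p(G'\delta_u)+p(G\delta_u)\le\frac{|G'_{xx}|+|G_{xx}|}{K}\,p(\psi_x).$$
Dividing by $|G_{xx}G'_{xx}|\,p(\psi_x)$, we get
$$|v_x-v'_x|\,|\psi_x(u)|\le2(\lambda+|\Sigma_x|)/K .$$
This bounds the diameter of the set of such values. Hence
$$\mathbb P\big(p(G\delta_x)>Kp(G\delta_u)\big)\le\mathbb E\min\Big\{1,\ \frac{2\varrho_+(\lambda+|\Sigma_x|)}{K|\psi_x(u)|}\Big\}.$$
As $n\to\infty$, almost surely $\Sigma_x=v_x-1/G_{xx}$ has a finite limit and $\psi_x(u)=G_{ux}/G_{xx}$ has a nonzero limit. Let $n\to\infty$ and then $K\to\infty$, using bounded convergence. ∎

Let $D$ be the Borel set of regular energies $E$ such that, almost surely, $\operatorname{Im}G_{xx}(E)>0$ for all $x$. The next lemma is essentially due to Jakšić and Last [JL1]. We include a proof.

**Lemma 4.** *The set $D$ satisfies (1). If $E\notin D$ is regular, then almost surely all $G_{xy}(E)$ are real.*

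*Proof.* By Fubini's theorem, almost surely $\operatorname{Im}G_{xx}(E)\in(0,\infty)$ for a.e. $E\in D$. This is the first half of (1).

It also shows that the set $Z$ of $E\in D$ at which $\Sigma_x$ has a finite real limit is almost surely Lebesgue-null. Since $Z$ does not depend on $v_x$, (F1) gives $\mu_x(Z)=0$ almost surely. If $E\in D$ and $\operatorname{Im}G_{xx}(E+i\eta)\to\infty$, then $\Sigma_x(E)=v_x$, so $E\in Z$. Hence $\mu_x^{\rm sing}(D)=0$. There are countably many $x$, so (1) follows.

Now let $E$ be regular. The resolvent identity gives
$$\operatorname{Im}G_{xy}(E+i\eta)=\eta\,\langle G\delta_x,G\delta_y\rangle .\tag{4}$$
So Lemma 3, for the $\ell^2$ norm, gives $\operatorname{Im}G_{xx}(E+i\eta_n)\lesssim\operatorname{Im}G_{uu}(E+i\eta_n)$ for all $x,u$. The events $\{\operatorname{Im}G_{xx}(E)>0\}$, $x\in\Gamma$, therefore coincide up to null sets. By ergodicity their probability is $0$ or $1$. If $E\notin D$ it is $0$, and (4) with Cauchy–Schwarz gives $\operatorname{Im}G_{xy}(E)=0$. ∎

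The lower bound on the density ensures that some site can be tuned to resonance. The proof shifts the potential on a finite set by a constant, as in [We] and [BO].

**Lemma 5.** *Let $E\notin D$ be regular. There is $\beta'<\beta$ such that, almost surely, at least one of the events*
$$\mathcal T_x=\{\Sigma_x(E)\text{ exists and lies in }[-\beta',\beta']\},\qquad x\in\Gamma,$$
*occurs.*

*Proof.* Since $E\in J$, there is a finitely supported unit vector $f$ with $\|(A-E)f\|<\beta$. Let $\Lambda$ consist of its support and all neighbours of the support.

Almost surely the matrix $M=M(E)$ in (2) exists. It is real and symmetric, by (2) and Lemma 4. Since $G^\Lambda Af=0$, we have $Mf=(A-E)f$. So $M$ has an eigenvalue $-\alpha_0$ with $|\alpha_0|<\beta$.

Fix the potential outside $\Lambda$, and hence $M$. If $V_\Lambda$ is the constant $\alpha$ and $\alpha\downarrow\alpha_0$, then
$$\sum_{x\in\Lambda}G_{xx}(E)=\operatorname{tr}(\alpha+M)^{-1}\to\infty .$$
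So for $\alpha$ slightly larger than $\alpha_0$, some $x\in\Lambda$ has $\Sigma_x(E)=\alpha-1/G_{xx}(E)\in(-\beta,\beta)$. By continuity, $\Sigma_x(E)\in(-\beta,\beta)$ for all $V_\Lambda$ in a nonempty open subset of $(-\beta,\beta)^\Lambda$. That subset has positive probability.

Thus $\mathbb P(\bigcup_x\mathcal T_x)>0$ for some $\beta'<\beta$. The union is translation invariant, so its probability is $1$. ∎

## 3. A real Green function decays fast

For a nonempty finite set $F\subset\Gamma$, put
$$\theta(F)=\Big\|\frac1{|F|}\sum_{y\in F}L_y\Big\|^2 .$$

**Lemma 6.** *Let $\mathcal A_y$, $y\in\Gamma$, be the translates of an event $\mathcal A_o$. Let $Z$ be the fraction of $y\in F$ for which $\mathcal A_y$ occurs. Then*
$$\mathbb P\big(|Z-\mathbb P(\mathcal A_o)|\ge\varepsilon\big)\le\theta(F)/\varepsilon^2 .$$

*Proof.* We use the standard embedding of a Bernoulli shift into a multiple of the regular representation; compare [KT]. For a function $f$ of the potential, put $(U_gf)(v)=f((v_{gx})_{x\in\Gamma})$.

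A mean-zero $f\in L^2(\mathbb P)$ has the orthogonal Hoeffding expansion $f=\sum_Sf_S$ over nonempty finite sets $S\subset\Gamma$. Here $f_S$ depends only on the variables in $S$ and has mean zero in each of them. Define
$$(\iota f)(x)=\sum_{S\ni x}|S|^{-1/2}\,U_x^{-1}f_S .$$
By orthogonality, $\iota$ is an isometry into $\ell^2(\Gamma;L^2(\mathbb P))$. Since $(U_gf)_{gS}=U_gf_S$, we have $\iota U_g=(L_g\otimes1)\iota$. Therefore
$$\Big\|\frac1{|F|}\sum_{y\in F}U_yf\Big\|^2\le\theta(F)\|f\|^2 .$$
Take $f=\mathbf 1_{\mathcal A_o}-\mathbb P(\mathcal A_o)$ and apply Chebyshev's inequality. ∎

**Proposition 7.** *Let $E\notin D$ be regular. Let $F_n\subset\Gamma$ be nonempty finite sets, and let $0<t_n\to0$ satisfy $\theta(F_n)=o(t_n)$. If $y_n$ is uniform on $F_n$ and independent of the potential, then*
$$|G_{oy_n}(E)|\lesssim t_n .$$

*Proof.* Choose $0<\eta_n\to0$ so fast that, in probability,
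$$\frac{\Sigma_x(E+i\eta_n)-\Sigma_x(E)}{t_n}\to0,\qquad\frac{G_{oy_n}(E+i\eta_n)-G_{oy_n}(E)}{t_n}\to0 .\tag{5}$$
By translation invariance, one choice serves for every $x$. From now on $G=G(E+i\eta_n)$ and $y=y_n$.

Fix a vertex $x$ and $0<\varepsilon<1$. Choose deterministic numbers $m_n>0$ with
$$\mathbb P(\|G\delta_o\|>m_n)\le\varepsilon\le\mathbb P(\|G\delta_o\|\ge m_n).$$

*Step 1: $m_n\lesssim\|G\delta_x\|$.* Fix $k$. By Lemma 6, for every $n$,
$$\mathbb P\Big(\max_{u\in F_k}\|G\delta_u\|<m_n\Big)\le\theta(F_k)/\varepsilon^2 .$$
By Lemma 3, $\max_{u\in F_k}\|G\delta_u\|\lesssim\|G\delta_x\|$. The claim follows because $\theta(F_k)\to0$ as $k\to\infty$.

*Step 2: planting a resonance at $x$.* On the event $\mathcal T_x$, replace $v_x$ by
$$v'_x=\Sigma_x(E)+t_n\xi ,$$
where $\xi$ is uniform on $[0,1]$ and independent of everything else. Call the new potential $v'$ and its resolvent $G'$.

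Neither $\mathcal T_x$ nor $\Sigma_x(E)$ depends on $v_x$. Once $t_n<\beta-\beta'$, the density of $v'_x$ given the other potentials is at most $\varrho/(\varrho_-t_n)$. So for every measurable set $\mathcal B$ of potentials,
$$\mathbb P(\mathcal T_x,\ v'\in\mathcal B)\le\frac{\mathbb P(v\in\mathcal B)}{\varrho_-t_n}.$$

Let $\mathcal B$ be the set of potentials for which more than $2\varepsilon|F_n|$ vertices $u\in F_n$ have $\|G\delta_u\|>m_n$. By Lemma 6, $\mathbb P(v\in\mathcal B)\le\theta(F_n)/\varepsilon^2=o(t_n)$. Hence
$$\mathbb P(\mathcal T_x,\ \|G'\delta_y\|>m_n)\le2\varepsilon+o(1).$$
Also $\mathbb P(\|G\delta_y\|>m_n)\le\varepsilon$. So on $\mathcal T_x$, outside an event of probability $3\varepsilon+o(1)$, we have
$$\|G'\delta_y-G\delta_y\|\le2m_n,\qquad|G'_{xx}|\ge\frac1{2t_n},\qquad|G_{xx}|\le\frac1{4t_n}.$$
The second inequality comes from (5). The third holds because $G_{xx}$ converges almost surely and $t_n\to0$. Substituting these three inequalities into (3) gives
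$$|G_{xy}|\le8t_n\cdot\frac{|G_{xx}|^2\,m_n}{\|G\delta_x\|}.$$
The last factor is $\lesssim1$ by Step 1. Therefore
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P(\mathcal T_x,\ |G_{xy}|>Kt_n)\le3\varepsilon .$$
The left side does not depend on $\varepsilon$. So $\mathbf 1_{\mathcal T_x}|G_{xy}|\lesssim t_n$.

*Step 3: moving to the root.* Lemma 3, with the seminorms $p_n(f)=|f(y_n)|$, gives $|G_{oy}|\lesssim|G_{xy}|$. Thus $\mathbf 1_{\mathcal T_x}|G_{oy}|\lesssim t_n$ for every fixed $x$. By Lemma 5, finite unions of the events $\mathcal T_x$ have probability arbitrarily close to $1$. Hence $|G_{oy}|\lesssim t_n$, and (5) finishes the proof. ∎

## 4. The graph $\mathcal G_{4,5}$

Put $S_n=\{w\in W:|w|=n\}$ and $h=\log\frac{3+\sqrt5}2$.

**Lemma 8.** *Up to bounded factors, $|S_n|$ equals $e^{hn}$ and $\sum_{w\in S_n}N(w)$ equals $(2+\sqrt2)^n$. Moreover, $r\le23/5$.*

*Proof.* The relations of $W$ have even length, so the graph is bipartite. Each edge thus joins a *parent* in some $S_n$ to a *child* in $S_{n+1}$. Let $\Delta(w)$ be the set of generators $s$ with $|ws|<|w|$.

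By (F3), $s_i\in\Delta(w)$ exactly when, in a shortest word for $w$, some occurrence of $s_i$ is followed only by letters $s_{i\pm1}$. Hence
$$\Delta(ws_i)=\{s_i\}\cup\big(\Delta(w)\cap\{s_{i-1},s_{i+1}\}\big)\qquad\text{if }s_i\notin\Delta(w).$$
By induction, for $w\ne o$ the set $\Delta(w)$ consists of one generator (type 1) or two consecutive generators (type 2). The same formula gives this table.

| Type | Parents | Children of type 1 | Children of type 2 |
|---|---|---|---|
| 1 | 1 | 2 | 2 |
| 2 | 2 | 1 | 2 |

The numbers of vertices of the two types in $S_n$ therefore evolve by $(k,l)\mapsto(2k+l,\,k+l)$. The numbers of shortest paths ending at them evolve by $(k,l)\mapsto(2k+l,\,2k+2l)$. Both start from $(5,0)$. The Perron eigenvalues of these two maps are $(3+\sqrt5)/2$ and $2+\sqrt2$.

For the norm we use the classical Schur test. On an edge from a parent $x$ to a child $y$ of type $i$, write
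$$2|f(x)f(y)|\le\gamma_i|f(x)|^2+\gamma_i^{-1}|f(y)|^2,\qquad\gamma_1=\tfrac12,\quad\gamma_2=\tfrac45 .$$
Sum over all edges. The total coefficient of $|f(x)|^2$ is $\frac52$ at the root. At vertices of types 1 and 2 it is, respectively,
$$2+2\cdot\tfrac12+2\cdot\tfrac45=\tfrac{23}5,\qquad2\cdot\tfrac54+\tfrac12+2\cdot\tfrac45=\tfrac{23}5 .$$
So $|\langle f,A_0f\rangle|\le\frac{23}5\|f\|^2$. ∎

**Lemma 9.** $[-4,4]\subset\sigma(A_0)$.

*Proof.* Suppose that $|E|<4$ and $E\notin\sigma(A_0)$. By the symmetries of the tiling, the real matrix $(A_0-E)^{-1}$ has a single value $g_0$ on the diagonal and a single value $g_1$ on pairs of neighbours. They satisfy
$$5g_1-Eg_0=1.\tag{6}$$

The perpendicular bisector of an edge runs through a two-sided infinite ladder of squares. It meets no vertex, and the only edges it cuts are the rungs $\{x_j,x'_j\}$, $j\in\mathbb Z$, labelled so that all $x_j$ lie on one side. The reflection in this line is a symmetry of the tiling. So is the translation along it that sends $x_j$ to $x_{j+1}$.

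Let $A'$ be the restriction of $A_0$ to the side containing the $x_j$, and let $P$ be the projection onto $\ell^2(\{x_j\})\cong\ell^2(\mathbb Z)$. On functions that are even or odd under the reflection, $A_0$ acts as $A'+P$ or $A'-P$. So the inverses $R_\pm=(A'\pm P-E)^{-1}$ exist, and
$$(R_\pm)_{x_0x_0}=g_0\pm g_1,\qquad R_--R_+=2R_-PR_+ .$$

Each $R_\pm$ is a norm limit of polynomials in $A'\pm P$. So $PR_\pm P$ is a self-adjoint norm limit of finite-range convolution operators on $\ell^2(\mathbb Z)$. The Fourier transform turns it into multiplication by a continuous real function $\tau_\pm$ on the circle, with mean $g_0\pm g_1$. The identity for $R_--R_+$ becomes
$$(1+2\tau_-)(1-2\tau_+)=1 .$$

The circle is connected, so both factors have the same constant sign. By Cauchy–Schwarz, the product of their means is at least $1$:
$$(1+2g_0-2g_1)(1-2g_0-2g_1)\ge1 .$$
This says $g_0^2+g_1(1-g_1)\le0$. By (6), $1-g_1=4g_1-Eg_0$, so
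$$g_0^2-Eg_0g_1+4g_1^2\le0 .$$
For $|E|<4$ this quadratic form is positive definite. Hence $g_0=g_1=0$, contradicting (6). The endpoints $\pm4$ belong to the spectrum because it is closed. ∎

## 5. Proof of Theorem 1

Lemma 4 gives (1), so it remains to bound the size of $D$. Put
$$\kappa=\log\frac{4+2\sqrt2}{r+\lambda}.$$
This is positive in all cases of the theorem, since $r\le23/5$. We claim that
$$\nu(J\setminus D)\le1-\kappa/h.\tag{7}$$

**Choice of $F_n$.** List the values of $N$ on $S_n$ as $N_1\ge N_2\ge\cdots$, and choose $k$ to maximize $kN_k$. Then $N_i\le kN_k/i$ for all $i$, so $\sum_iN_i\le kN_k(1+\log|S_n|)$. Let $S'_n$ consist of the first $k$ vertices. By Lemma 8,
$$\log N(w)\ge n\log(2+\sqrt2)-\log|S'_n|-O(\log n)\qquad(w\in S'_n).$$

Put $j=\lfloor2n/c\rfloor$ and $F_n=\{(j,\dots,j)\}\times S'_n\subset\Gamma$. For $d=0$ this means $F_n=S'_n$. If $y=(j,\dots,j,w)\in F_n$, then $|y|=n+dj$. Interleaving the steps in the $d+1$ factors and applying Stirling's formula gives
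$$N(y)=N(w)\,\frac{(n+dj)!}{n!\,(j!)^d}=N(w)\Big(\frac Bc\Big)^n\Big(\frac B2\Big)^{dj}e^{O(\log n)} .$$
Let $y_n$ be uniform on $F_n$ and independent of the potential. Lemma 2 and the last two displays yield
$$\int\mathbb E\log^-|G_{oy_n}(E)|\,d\nu(E)\le\log|F_n|-\kappa n+O(\log n).\tag{8}$$
The left side is nonnegative, and $|F_n|\le|S_n|$. Therefore
$$\kappa n-O(\log n)\le\log|F_n|\le hn+O(1).\tag{9}$$

**Proof of (7).** A common translation in $\mathbb Z^d$ does not change $\theta$, so (F4) gives $\theta(F_n)\le Cn^q/|F_n|$. Put $t_n=n^{q+1}/|F_n|$. Then $\theta(F_n)=o(t_n)$. By (9), $t_n\to0$ and $\log(1/t_n)/\log|F_n|\to1$.

At every regular $E\in J\setminus D$, Proposition 7 now gives
$$\liminf_{n\to\infty}\frac{\mathbb E\log^-|G_{oy_n}(E)|}{\log|F_n|}\ge1 .$$
Divide (8) by $\log|F_n|$ and apply Fatou's lemma. With the upper bound in (9), this proves (7).

**Conclusion.** If $I=(-a,a)\subset J$, then (7) gives
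$$\nu(D\cap I)\ \ge\ \frac\kappa h-\frac2\pi\arccos\frac aB .\tag{10}$$
Since $\nu$ is absolutely continuous, it suffices to make the right side positive.

For (a), take $a=4+2d$. Then $I\subset\sigma(A)$ by Lemma 9. The bound $r\le23/5$ gives the following values.

| Case | $r+\lambda$ | $a/B$ | $\kappa/h$ | $\frac2\pi\arccos\frac aB$ |
|---|---|---|---|---|
| $d=0,\ \lambda\le1/6$ | $\le143/30$ | $\ge120/143$ | $>0.373$ | $<0.367$ |
| $d\ge1,\ \lambda\le3/10$ | $\le49/10$ | $\ge20/23$ | $>0.344$ | $<0.329$ |

In both cases the right side of (10) is positive. This proves (a).

For (b), let $b=1$. If $\lambda\le3/10$, take $a=4+2d+\lambda$. Then $I\subset J$ and $a/B\ge20/23$, so the bounds in the second row apply.

Suppose instead that $\lambda>3/10$. The spectrum $\sigma(A_0)$ contains $[-4,4]$, and it contains both $\pm r$ because the graph is bipartite. Since $r-4\le3/5<2\lambda$, we get $J=(-B,B)$. Taking $a=B$ in (10) gives $\nu(D)\ge\kappa/h>0$. ∎

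## References

[AW] M. Aizenman and S. Warzel, *Resonant delocalization for random Schrödinger operators on tree graphs*, J. Eur. Math. Soc. 15 (2013), 1167–1222.

[BO] S. Becker and I. Oltman, *Disorder on the hyperbolic square lattice I: Anderson delocalization and absolutely continuous spectrum*, arXiv:2609.20798 (2026).

[Da] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[Du] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[JL1] V. Jakšić and Y. Last, *Spectral structure of Anderson type Hamiltonians*, Invent. Math. 141 (2000), 561–577.

[JL2] V. Jakšić and Y. Last, *Extended states on the Bethe lattice revisited*, arXiv:2610.11611 (2026).

[JLW] V. Jakšić, Y. Last and S. Warzel, *A note on extended states on the Bethe lattice*, arXiv:2609.06987 (2026).

[J] P. Jolissaint, *Rapidly decreasing functions in reduced $C^{\ast}$-algebras of groups*, Trans. Amer. Math. Soc. 317 (1990), 167–196.

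[KT] A. S. Kechris and T. Tsankov, *Amenable actions and almost invariant sets*, Proc. Amer. Math. Soc. 136 (2008), 687–697.

[K] A. Klein, *Extended states in the Anderson model on the Bethe lattice*, Adv. Math. 133 (1998), 163–184.

[O] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[We] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981), 9–15.
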